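\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RW{{\mathrm{RW}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\Q{{\mathbb{Q}}}
\def\fd{{\mathfrak{d}}}
\def\cL{{\mathcal{L}}}
\def\cE{{\mathcal{E}}}
\def\cW{{\mathcal{W}}}
\def\eps{\varepsilon}
\def\one{{\mathbf{1}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\large\bf Speed, Spectral Radius and Einstein Relation\\ for Biased Random Walks on Relatively Hyperbolic Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $\lambda$-biased random walk on an arbitrary Cayley graph of a non-elementary relatively hyperbolic group. For every $\lambda$ below the growth rate $\lambda_c$, the spectral radius is less than one, and the speed exists, is positive and is given by one of finitely many analytic functions of $\lambda$. The speed can be random, already on the modular group. As $\lambda\uparrow\lambda_c$ it satisfies an Einstein relation, and the same diffusion constants give the exact asymptotics of the spectral gap.
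\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite group with identity $o$, let $S\not\ni o$ be a finite symmetric generating set, and let $G$ be the Cayley graph, in which $x\sim xs$ for $s\in S$. Write $d$ for the graph distance, $|x|=d(o,x)$, and
\[
B(n)=\{x:|x|\le n\},\qquad \partial B(n)=\{x:|x|=n\},\qquad M_n=\#\partial B(n).
\]
For $\lambda>0$, give the edge $\{x,y\}$ the conductance $\lambda^{-\min(|x|,|y|)}$. The random walk $(X_n)$ on this network, started at $o$, is the \emph{$\lambda$-biased random walk} $\RW_\lambda$. Its \emph{spectral radius} is $\rho(\lambda)=\limsup_n\P(X_n=o)^{1/n}$, and its \emph{speed} is $\lim_n|X_n|/n$ when this limit exists. Lyons \cite{L95} proved that the walk is transient below, and recurrent above, the growth rate
\[
\lambda_c=\lim_{n\to\infty}M_n^{1/n}=\inf_{n\ge1} M_n^{1/n}.
\]
Throughout the paper we put $\eps=\log(\lambda_c/\lambda)$.

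The model goes back to Berretti and Sokal \cite{BS} and is best understood on Galton--Watson trees. There, Lyons, Pemantle and Peres \cite{LPPa} proved the law of large numbers, and Ben Arous, Hu, Olla and Zeitouni \cite{BHOZ} proved an Einstein relation at the critical bias. On the lamplighter group the speed is positive for $1<\lambda<\lambda_c$ although it vanishes at $\lambda=1$ \cite{LPPb}. This raised the question of whether the speed exists and is positive in that range on other Cayley graphs; see \cite{LPPb} and \cite[Section 9]{L00}. Shi, Sidoravicius, Song, Wang and Xiang computed the speed and the spectral radius on the free product of two complete graphs \cite{SSSWX} and on $\mathbb Z^d$ \cite{SSSWXb}. As far as we know, the existence of the speed for $\lambda\ne1$ was known only on Cayley graphs with such an explicit structure.

The difficulty is that $\RW_\lambda$ is not invariant under $\Gamma$ when $\lambda\neq1$. Kingman's theorem does not apply, nor does the theory of invariant walks on hyperbolic-like groups \cite{Go,MS}. Goldsborough and Sisto \cite{GS} prove linear progress for non-invariant chains on relatively hyperbolic groups. They assume exponential decay of the heat kernel, which for $\RW_\lambda$ is part of the problem, and they point out that such chains need not have a speed.

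We treat all \emph{non-elementary relatively hyperbolic} groups, that is, groups which are hyperbolic relative to a finite (possibly empty) family of proper subgroups and are not virtually cyclic. They include non-elementary hyperbolic groups, groups with infinitely many ends, and fundamental groups of finite-volume hyperbolic manifolds. In the three theorems below, $S$ is arbitrary.

\begin{thm}\label{T1}
{\bf (i)} If $\Gamma$ is non-elementary relatively hyperbolic, then $\rho(\lambda)<1$ for all $\lambda\in(0,\lambda_c)$, and $\RW_{\lambda_c}$ is recurrent.

{\bf (ii)} If $\Gamma$ is acylindrically hyperbolic or has the rapid decay property, then $\rho(\lambda)<1$ for all $\lambda\in(1/\lambda_c,\lambda_c)$.

In both ranges, $\liminf_n|X_n|/n\ge 2\eps^{-1}\log(1/\rho(\lambda))>0$ almost surely.
\end{thm}

To state the main results we need the environment seen from the particle. For $x\in\Gamma$ let $h_x(y)=|xy|-|x|$, and let $\Omega$ be the closure of $\{h_x:x\in\Gamma\}$ in $\mathbb Z^\Gamma$. This is the horofunction compactification of $G$; we fix a metric $\dist$ on it. The group acts on $\Omega$ by
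\[
(h\cdot g)(y)=h(gy)-h(g),\qquad\text{so that}\quad h_x\cdot g=h_{xg}.
\]
A \emph{minimal set} is a minimal non-empty closed invariant subset of $\Omega$.

\begin{thm}\label{T2}
Let $\Gamma$ be non-elementary relatively hyperbolic. Then $\Omega$ has finitely many minimal sets $\Omega_1,\dots,\Omega_r$. There are real-analytic functions $v_1,\dots,v_r:(0,\lambda_c)\to(0,1]$ such that the following hold for every $\lambda\in(0,\lambda_c)$.

{\bf (i)} Almost surely there is an index $J$ with $\dist(h_{X_n},\Omega_J)\to0$, and
\[
\lim_{n\to\infty}\frac{|X_n|}{n}=v_J(\lambda).
\]
Each value $J=1,\dots,r$ has positive probability.

{\bf (ii)} Given $J=j$, the law of $(|X_n|-nv_j(\lambda))/\sqrt n$ converges to a non-degenerate centred Gaussian law.

{\bf (iii)} There is a non-constant bounded harmonic function for $\RW_\lambda$.
\end{thm}

For free products with their usual generators, $r=1$. In general the random index cannot be removed: Theorem \ref{T4} gives a Cayley graph of $\mathrm{PSL}_2(\mathbb Z)$ on which the speed is random for every $\lambda\in(0,\lambda_c)\setminus\{1\}$.

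For $h\in\Omega$, let $\P_h$ be the law of the walk $(Y_n)$ started at $o$ with conductances $c_h(x,y)=\lambda^{-\min(h(x),h(y))}$, and put $\pi_h(x)=\sum_{y\sim x}c_h(x,y)$. Under $\P_{h_x}$, the process $(xY_n)$ is $\RW_\lambda$ started at $x$. For the other $h$, the root has been sent to infinity. A finite measure $\nu$ on $\Omega$ is \emph{conformal} (or Patterson--Sullivan) if
\begin{equation}\label{conf}
\int F(h\cdot g)\,\lambda_c^{-h(g)}\,\nu(dh)=\int F\,d\nu\qquad\text{for all }g\in\Gamma,\ F\in C(\Omega).
\end{equation}

\begin{thm}\label{T3}
Let $\Gamma$ be non-elementary relatively hyperbolic, and let $1\le j\le r$.

{\bf (i)} The set $\Omega_j$ carries a non-zero conformal measure $\nu_j$, unique up to a factor. If $\lambda=\lambda_c$ and $h$ has law proportional to $\pi_h(o)\nu_j(dh)$, then $h(Y_n)/\sqrt n$ converges in law to $\mathcal N(0,\sigma_j^2)$ for some $\sigma_j>0$.

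{\bf (ii)} {\rm(Einstein relation)} As $\lambda\uparrow\lambda_c$,
\[
v_j(\lambda)\sim\frac{\sigma_j^2}{2}\,\log\frac{\lambda_c}{\lambda}.
\]

{\bf (iii)} As $\lambda\uparrow\lambda_c$,
\[
1-\rho(\lambda)\sim\frac{\min_i\sigma_i^2}{8}\Big(\log\frac{\lambda_c}{\lambda}\Big)^2.
\]

{\bf (iv)} For all $\lambda\in(0,\lambda_c)$ we have $4(1-\rho(\lambda))\le\eps v_j(\lambda)\le\eps^2/2$.
\end{thm}

Theorem \ref{T2} rests on a regeneration structure in the spirit of \cite{LPPa,SZ}. For related uses of cone types, see \cite{NW,HMM}. Here the Floyd metric replaces cones; it was applied to invariant walks in \cite{Kb}. Unlike \cite{GMP}, our proof of the Einstein relation does not estimate regeneration times uniformly in the bias. We adapt the entropy inequalities of Guivarc'h \cite{Gu} and Ledrappier \cite{Le} to obtain (iv), and then show that its first inequality becomes sharp at $\lambda_c$ for the slowest $j$. The main step is a decomposition into gradients and continuous, exactly divergence-free flows (Proposition \ref{hodge}).

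Sections \ref{S2}, \ref{S3} and \ref{S4} prove the three theorems in turn. Section \ref{S5} deals with free products, and the appendix contains a product set estimate. The letters $c,C$ denote positive constants which may change from line to line and never depend on $h$.

\section{Proof of Theorem \ref{T1}}\label{S2}

We use two standard facts \cite[Section 6.2]{LP}. The spectral radius is the norm of the transition operator on $\ell^2(\pi)$, where $\pi=\pi_{h_o}$. It is less than one if the edges leaving any finite set $K$ have total conductance at least $c\,\pi(K)$.

The first fact gives $\P(|X_n|\le k)\le\rho(\lambda)^n(\pi(B(k))/\pi(o))^{1/2}=\rho(\lambda)^ne^{\eps k/2+o(k)}$. Hence the last assertion of the theorem follows from the others by the Borel--Cantelli lemma.

Put $w(K)=\sum_{x\in K}\lambda^{-|x|}$, which is comparable to $\pi(K)$. Each vertex of $KB(L)\setminus K$ is within distance $L$ of an edge leaving $K$. By the second fact, $\rho(\lambda)<1$ as soon as, for some $L$,
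\begin{equation}\label{doubling}
w(KB(L))\ge2w(K)\qquad\text{for all finite }K\subset\Gamma.
\end{equation}

\subsection{The Floyd metric}

For $a\in(0,1)$, give the edge $\{x,y\}$ the length $a^{\min(|x|,|y|)}$. Let $\fd$ be the resulting path metric and $\overline\Gamma$ its completion, which is compact. Left multiplication by a generator is $a^{-1}$-Lipschitz, so $\Gamma$ acts on $\overline\Gamma$. If $b$ lies on a geodesic from $o$ to $y$, then
\begin{equation}\label{tail}
\fd(b,y)\le a^{|b|}/(1-a).
\end{equation}
Here and below, geodesics refer to the graph distance $d$.

Let $\Gamma$ be non-elementary relatively hyperbolic. Gerasimov \cite{Ge} proved that for some $a$ there is a continuous equivariant map from $\overline\Gamma\setminus\Gamma$ to the Bowditch boundary. Fix such an $a$. Since $\Gamma$ fixes no point of the Bowditch boundary and contains a non-abelian free group,
\begin{equation}\label{F}
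\Gamma\text{ fixes no point of }\overline\Gamma,\qquad\text{and}\qquad\lambda_c>1.
\end{equation}
This is all that we use about relative hyperbolicity. Part (i) of the next lemma is due to Karlsson \cite{Ka}.

\begin{lem}\label{floyd}
{\bf (i)} For each $\alpha>0$ there is $R(\alpha)$ such that every geodesic between vertices $x,y$ with $\fd(x,y)\ge\alpha$ meets $B(R(\alpha))$.

{\bf (ii)} There is $\eta>0$ such that, for all $\xi\in\overline\Gamma$ and $n\ge1$, the set
\[
\Delta_n(\xi)=\{y\in\Gamma:\ n-1\le|y|\le n+1,\ \fd(y,\xi)\ge8\eta\}
\]
has at least $M_n/2$ elements.
\end{lem}

\begin{proof}
(i) A geodesic at distance $D$ from $o$ has Floyd length at most $2\sum_{k\ge0}a^{\max(D,k-D)}$, which tends to $0$ as $D\to\infty$.

(ii) By \eqref{F} and compactness, there is $\eta>0$ such that each $\xi$ admits $s\in S$ with $\fd(s\xi,\xi)\ge16\eta/a$. If both $y$ and $sy$ were at distance less than $8\eta$ from $\xi$, we would have $\fd(s\xi,\xi)<8\eta/a+8\eta$, a contradiction. So for each $y\in\partial B(n)$, one of $y,sy$ lies in $\Delta_n(\xi)$.
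\end{proof}

We fix this $\eta$ and write $R_0=R(\eta)$.

\subsection{Proof of Theorem \ref{T1} part (i)}

Let $x\in\Gamma$, $y\in\Delta_n(x^{-1})$ and $z=xy$. By Lemma \ref{floyd}(i), every geodesic from $o$ to $z$ passes within distance $R_0$ of $x$. Hence $|z|=|x|+n+O(1)$. Moreover, $x$ is at bounded distance from the vertex at distance $\min(n,|z|)$ from $z$ on a fixed such geodesic. So, for a given $n$, each $z$ comes from at most $C$ pairs $(x,y)$. For every $\lambda>0$ it follows that
\begin{equation}\label{expand}
w(KB(n+1))\ge c\,M_n\lambda^{-n}\,w(K),
\end{equation}
with $c$ independent of $n$ and $K$. As $M_n\ge\lambda_c^n$, this gives \eqref{doubling} for $\lambda<\lambda_c$.

Iterating \eqref{expand} with $\lambda=1$ gives $\#B(k(n+1))\ge(cM_n)^k$. Letting $k\to\infty$, we recover the known estimate (see \cite{Y})
\begin{equation}\label{pure}
\lambda_c^n\le M_n\le\#B(n)\le C\lambda_c^n .
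\end{equation}
Recurrence at $\lambda_c$ now follows from the Nash-Williams criterion \cite[Section 2.5]{LP}.\qed

\subsection{Proof of Theorem \ref{T1} part (ii)}

The following estimate is essentially known; compare \cite{Sc,Fu}. Appendix \ref{app} recalls the definitions and gives a proof.

\begin{lem}\label{product}
If $\Gamma$ is acylindrically hyperbolic or has the rapid decay property, there are a polynomial $Q$ and an integer $n_0$ such that $\#(KB(n+n_0))\ge M_n\,\#K/Q(n)$ for all $n\ge1$ and all finite $K$.
\end{lem}

Let $\Lambda=\max(\lambda,1/\lambda)<\lambda_c$ and $L=n+n_0$. Apply the lemma to $K_t=\{x\in K:\lambda^{-|x|}>t\}$, and note that $\lambda^{-|y|}>t\Lambda^{-L}$ on $K_tB(L)$. Integrating over $t>0$ gives $w(KB(L))\ge\Lambda^{-L}M_n\,w(K)/Q(n)$. For large $n$ this implies \eqref{doubling}.\qed

\section{Proof of Theorem \ref{T2}}\label{S3}

In this section and the next we assume \eqref{F}. Here we also fix $\lambda\in(0,\lambda_c)$.

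\subsection{Escaping from the root}

Every $h\in\Omega$ is $1$-Lipschitz and vanishes at $o$. The next lemma locates the root in the environment $h$, and shows that away from that direction $h$ is determined by finitely many values.

\begin{lem}\label{gate}
The map $h_x\mapsto x^{-1}$ extends to a continuous map $h\mapsto\xi_h$ from $\Omega$ to $\overline\Gamma$, with $\xi_{h\cdot g}=g^{-1}\xi_h$. If $\fd(y,\xi_h)>\alpha$, then
\begin{equation}\label{min}
h(y)=\min_{b\in B(R(\alpha))}\big(h(b)+d(b,y)\big)\ \ge\ |y|-2R(\alpha).
\end{equation}
If $h(b)=-|b|$, then $\fd(b,\xi_h)\le a^{|b|}/(1-a)$.
\end{lem}

\begin{proof}
We have $h_x(y)=d(x^{-1},y)-d(x^{-1},o)$, whose only local minimum is at $x^{-1}$. So if $x\ne x'$ and $h_x=h_{x'}$ on $B(k)$, then $|x|,|x'|\ge k$, and some $b\in\partial B(k)$ has $h_x(b)=h_{x'}(b)=-k$. This $b$ lies on geodesics from $o$ to both $x^{-1}$ and $x'^{-1}$. By \eqref{tail}, the map is uniformly continuous and therefore extends. The other assertions hold for $h=h_x$ by Lemma \ref{floyd}(i) and \eqref{tail}, and they pass to the limit.
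\end{proof}

On any finite set, $h$ agrees with some $h_x$. Hence the transition operator $P_h$ has norm at most $\rho(\lambda)$ on $\ell^2(\pi_h)$, and
\[
\P_h(|Y_n|\le k)\le\rho(\lambda)^n\big(\pi_h(B(k))/\pi_h(o)\big)^{1/2}\le C^{k+1}\rho(\lambda)^n .
\]
This has two consequences. First, for some $\kappa\in(0,1)$,
\begin{equation}\label{ballistic}
\P_h(|Y_n|<3\kappa n)\le Ce^{-cn}.
\end{equation}
Second, from any starting point the expected number of visits to $B(k)$ is at most $C(k+1)$. Indeed, by the strong Markov property at the first visit, it is at most $\sum_n\min(1,C^{2k+1}\rho(\lambda)^n)$.

Estimate \eqref{ballistic} does not prevent the walk from running towards a distant root. This is the purpose of the next lemma.

\begin{lem}\label{escape}
There are $N_0$ and $q>0$ such that $\P_h\big(\fd(Y_n,\xi_h)\ge7\eta\text{ for all }n\ge N_0\big)\ge q$ for all $h\in\Omega$.
\end{lem}

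\begin{proof}
Let $U_k=\sum_{n\ge0}P_h^n\one_{B(k)}$. The expected Floyd length of the whole trajectory started at $y$ is at most
\[
U_k(y)+\sum_{i>k}C(i+1)a^{i-1}.
\]
Fix $k$ so that the sum is at most $\eta/4$. The norm of $U_k$ in $\ell^2(\pi_h)$ is bounded uniformly in $h$, because $\|P_h\|\le\rho(\lambda)<1$. On the other hand, \eqref{min} gives $h=n+O(1)$ on $\Delta_n(\xi_h)$, so $\pi_h(\Delta_n(\xi_h))\ge c(\lambda_c/\lambda)^n$. For some $n$ independent of $h$, there is therefore $y\in\Delta_n(\xi_h)$ with $U_k(y)\le\eta/4$. With probability at least $1/2$, the trajectory from $y$ has Floyd length at most $\eta$. Finally, the walk from $o$ follows a geodesic to $y$ with probability bounded below.
\end{proof}

\subsection{Regeneration}

{\bf Step 1. Types and trials.} Choose $N\ge N_0$ so large that
\[
\P_h(|Y_n|<\kappa n\text{ for some }n\ge N)\le q/2,\qquad\sum_{n\ge N}a^{\kappa n-1}\le\eta .
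\]
Choose $R\ge\max(N,R_0)$ such that $h=h'$ on $B(R)$ implies $\fd(\xi_h,\xi_{h'})\le\eta$. The \emph{type} of $h$ is its restriction to $B(R)$. There are finitely many types. For each type $t$, pick one environment $h'$ of that type and set $\xi_t=\xi_{h'}$. In an environment of type $t$, define the stopping time
\[
T=\inf\{n\ge N:\ |Y_n|<\kappa n\ \text{ or }\ \fd(Y_N,\xi_t)<6\eta\}.
\]
By Lemma \ref{escape} and \eqref{ballistic},
\begin{equation}\label{Ttail}
\P_h(T=\infty)\ge q/2,\qquad\P_h(n\le T<\infty)\le Ce^{-cn}.
\end{equation}

Suppose that $N\le n<T$. Then $Y_n$ and its neighbours are within Floyd distance $\eta$ of $Y_N$. They are thus at Floyd distance at least $4\eta$ from $\xi_h$, for every $h$ of type $t$. Also, the vertices $z$ with $d(z,Y_n)\le k$ satisfy $\fd(z,Y_n)\le ka^{\kappa n-k}$. If instead $n<N$, then $Y_n$ and its neighbours lie in $B(R)$. So \eqref{min} yields the following.
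\begin{itemize}
\item[(a)] Given the path, the values of $h$ at $Y_n$ and at its neighbours, for $n<T$, depend only on $t$.
\item[(b)] For each $k$ there is $N(k)\ge N$ such that, for $N(k)\le n<T$, the restriction of $h\cdot Y_n$ to $B(k)$ depends only on $t$ and $Y_n$.
\item[(c)] For $n<T$ we have $h(Y_n)\ge\max(|Y_n|,\kappa n)-2R$.
\end{itemize}
By (a), both $q_t=\P_h(T=\infty)$ and $\Q_t=\P_h(\,\cdot\mid T=\infty)$ depend only on $t$.

The \emph{trial started at time $n$} consists in computing $T$ for the environment $h\cdot Y_n$ and the shifted path $(Y_n^{-1}Y_{n+i})_{i\ge0}$. It \emph{succeeds} if the value is infinite, and otherwise \emph{fails} after that many steps. Call a time $n$ \emph{ready} if $n\ge N(R)$ and $|Y_n|\ge\kappa n+4R$. The key property is
\begin{equation}\label{nested}
n\text{ is ready},\ \ T>n,\ \ \text{the trial started at $n$ succeeds}\quad\Longrightarrow\quad T=\infty .
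\end{equation}
Indeed, applying (c) twice gives, for all $i\geq0$,
\[
|Y_{n+i}|\ge h(Y_{n+i})=h(Y_n)+(h\cdot Y_n)(Y_n^{-1}Y_{n+i})\ge(\kappa n+2R)+(\kappa i-2R).
\]

{\bf Step 2. A Markov renewal process.} Start a trial at the first ready time. Whenever a trial fails, start a new one at the first ready time at or after the failure. Let $\tau$ be the starting time of the first successful trial.

By \eqref{Ttail}, there is $\theta>0$ with $\E_h[e^{\theta T};T<\infty]\le1-q/4$ for all $h$. By the strong Markov property, the total duration of the failed trials has an exponential moment. So does the number of times that are not ready, by \eqref{ballistic}. As $\tau$ is at most the sum of these two quantities,
\begin{equation}\label{tautail}
\P_h(\tau\ge n)\le Ce^{-cn}.
\end{equation}
Trials start at stopping times. Hence, given $\tau$ and the path up to time $\tau$, the shifted path has law $\Q_{t'}$, where $t'$ is the type of $h\cdot Y_\tau$.

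The same is true under $\Q_t$. To see this, let $\cW(t,t')$ be the set of finite paths $\gamma=(y_0,\dots,y_n)$ along which, in an environment $h$ of type $t$, we have $T>n$, our procedure starts a trial at time $n$, and $h\cdot y_n$ has type $t'$. By (a) and (b), neither this set nor the probability $p_t(\gamma)$ of following $\gamma$ depends on the choice of $h$. By \eqref{nested}, for $\gamma\in\cW(t,t')$,
\[
\{T=\infty,\ \tau=n,\ (Y_0,\dots,Y_n)=\gamma\}=\{(Y_0,\dots,Y_n)=\gamma,\ \text{the trial started at $n$ succeeds}\}.
\]
Therefore
\begin{equation}\label{kernel}
\Q_t\big((Y_0,\dots,Y_\tau)=\gamma,\ \text{shifted path}\in\cdot\,\big)=p_t(\gamma)\,\frac{q_{t'}}{q_t}\,\Q_{t'}(\cdot).
\end{equation}

Iterating gives times $\tau=\tau_1<\tau_2<\cdots$ at which the types $t_1,t_2,\dots$ form a finite Markov chain. This chain enters a recurrent class. Cutting the path at the returns of the chain to one type of that class produces i.i.d.\ blocks, whose durations and $h$-increments have exponential moments. Each recurrent class therefore has constants $v$ and $\varsigma\ge0$ such that, conditionally on entering it,
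\begin{equation}\label{lln}
\frac{h(Y_n)}n\to v,\qquad\limsup_{n\to\infty}\frac{h(Y_n)-nv}{\sqrt{2n\log\log n}}=\varsigma\qquad\text{a.s.},
\end{equation}
and $(h(Y_n)-nv)/\sqrt n$ converges in law to $\mathcal N(0,\varsigma^2)$. By (c), $0\le|Y_n|-h(Y_n)\le2\tau+2R$ for all $n$. So $|Y_n|/n\to v$ as well, and $v>0$ by \eqref{ballistic}.

{\bf Step 3. The variance is positive.} Suppose that $\varsigma=0$, and let $t$ belong to the class. Under $\Q_t$, the quantity $h(Y_i)-iv$ then vanishes at each return of the chain to $t$. So for some constant $A$, almost surely $|h(Y_i)-iv|\le A$ on a set of times of lower density greater than $1/2$.

For a large even $n$, take a path of length $n$ with $T>n$ and $|y_n|\ge3\kappa n$. Form a second path by adding $n$ steps back and forth along its last edge. This path has $T>2n$, and both paths end at the same vertex at a ready time. Continue both by the same sample of a successful trial. By \eqref{nested}, the two resulting laws are absolutely continuous with respect to $\Q_t$. But the two sequences $h(Y_i)-iv$ differ by $nv$ after a shift of time. This is impossible once $nv>2A$.

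\subsection{End of the proof of Theorem \ref{T2}}

{\bf Step 1. Minimal sets.} If $h$ and $h'$ have the same type, then $\dist(h\cdot Y_n,h'\cdot Y_n)\to0$ on $\{T=\infty\}$, by (b). Distinct minimal sets are disjoint compact invariant sets, so they have no type in common. There are thus finitely many of them.

We shall use the following form of L\'evy's zero-one law. If an event $E$ satisfies $\P_h(E\mid Y_0,\dots,Y_n)=\P_{h\cdot Y_n}(E)$, and $\P_h(E)\ge c$ on an invariant set of environments, then $\P_h(E)=1$ on that set.

The environments whose type occurs in some minimal set form an open set which meets every orbit. By compactness, each $h$ can be moved into this set in a bounded number of steps. By \eqref{Ttail} and the zero-one law, for every $h$ there is $\P_h$-almost surely an index $J$ with $\dist(h\cdot Y_n,\Omega_J)\to0$. The orbit of $h_o$ is dense, so for $h=h_o$ each value of $J$ has positive probability.

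On $\{J=j\}$, the recurrent class entered by $(t_k)$ consists of types of $\Omega_j$. Take any such class, with constants $(v,\varsigma)$, and a type $t$ in it. By minimality and compactness, each $h\in\Omega_j$ can be moved to an environment of type $t$ in a bounded number of steps. By the zero-one law, \eqref{lln} holds $\P_h$-almost surely for all $h\in\Omega_j$. So $(v,\varsigma)$ depends only on $j$, and we set $v_j(\lambda)=v$. This proves (i) and (ii). We record that
\begin{equation}\label{speedj}
\lim_{n\to\infty}\frac{h(Y_n)}n=\lim_{n\to\infty}\frac{|Y_n|}n=v_j(\lambda)\qquad\P_h\text{-a.s., for all }h\in\Omega_j .
\end{equation}

{\bf Step 2. Analyticity.} Carry out the construction at $\lambda_0\in(0,\lambda_c)$, and keep $T$ and the sets $\cW(t,t')$ fixed. The probability of a path of length $n$ is a product of $n$ factors from a finite list of rational functions of $\lambda$. Given $\theta>0$, for complex $\lambda$ close enough to $\lambda_0$, its modulus is at most $e^{\theta n}$ times its value at $\lambda_0$.

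Write $1-q_t$ as a sum over the paths stopped at time $T<\infty$. By \eqref{Ttail}, this sum converges uniformly near $\lambda_0$, so $q_t$ is holomorphic and non-zero there. For real $\lambda$ near $\lambda_0$, \eqref{ballistic} persists with a smaller $c$, so \eqref{kernel} and its consequences remain valid. By \eqref{tautail}, the sums over $\gamma=(y_0,\dots,y_n)\in\cW(t,t')$ of
\[
p_t(\gamma),\qquad n\,p_t(\gamma),\qquad h(y_n)\,p_t(\gamma)
\]
are holomorphic near $\lambda_0$. The transition from $t$ to $t'$ is possible if and only if $\cW(t,t')\ne\emptyset$, so the recurrent classes do not vary, and their stationary laws are analytic. Finally, $v_j$ is the stationary mean of $h(Y_\tau)$ divided by that of $\tau$. Hence it is analytic.

{\bf Step 3. Proof of (iii).} Since the speed is positive, $X_n$ converges to a point $X_\infty\in\overline\Gamma\setminus\Gamma$. Start the walk at $x$. By Lemmas \ref{escape} and \ref{floyd}(i), with positive probability the geodesics from $o$ to $X_n$ pass within distance $R_0$ of $x$ for all large $n$. Then $\fd(X_\infty,x)\le Ca^{|x|}$ by \eqref{tail}. So the law of $X_\infty$ has full support in $\overline\Gamma\setminus\Gamma$, which has at least two points by \eqref{F}. Choose a Borel set $O$ with $0<\P(X_\infty\in O)<1$. The probability that $X_\infty\in O$ is a bounded harmonic function of the starting point, and it is not constant by the zero-one law.\qed

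\section{Proof of Theorem \ref{T3}}\label{S4}

We regard $\Omega\times S$ as a space of directed edges, with the reversal $\iota(h,s)=(h\cdot s,s^{-1})$. A \emph{form} is a function $\psi$ on $\Omega\times S$ with $\psi\circ\iota=-\psi$. Two examples are
\[
u(h,s)=h(s)\qquad\text{and the \emph{gradient}}\qquad\nabla F(h,s)=F(h\cdot s)-F(h).
\]
Let $c_\lambda(h,s)=\lambda$ if $h(s)=-1$, and $c_\lambda(h,s)=1$ otherwise. For a finite measure $m$ on $\Omega$, put $\widehat m(dh,s)=c_\lambda(h,s)\,m(dh)$. We call $m$ \emph{normalized} if $\widehat m$ is a probability measure.

For conformal measures we always take $\lambda=\lambda_c$. Since $c_\lambda\circ\iota=\lambda^uc_\lambda$, a measure $\nu$ is conformal if and only if $\widehat\nu$ is invariant under $\iota$.

\subsection{An entropy inequality}

For a normalized $m$, let $I_\lambda(m)$ be the least $I\ge0$ such that
\begin{equation}\label{I}
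\Big(\int\psi\,d\widehat m\Big)^2\le2I\int\psi^2\,d\widehat m\qquad\text{for all continuous forms }\psi .
\end{equation}
The functional $I_\lambda$ is weakly lower semicontinuous. If $\lambda_k\uparrow\lambda_c$ and $I_{\lambda_k}(m_k)\to0$, then every weak limit point of $(m_k)$ is a normalized conformal measure.

\begin{lem}\label{entropy}
Let $\lambda\in(0,\lambda_c)$ and $v_j=v_j(\lambda)$.

{\bf (i)} There is a normalized $m$ on $\Omega$ with $I_\lambda(m)\le1-\rho(\lambda)$.

{\bf (ii)} There is a normalized $m$ on $\Omega_j$ with $I_\lambda(m)\le\eps v_j/4$ and $\int(u-\nabla F)\,d\widehat m=v_j$ for all $F\in C(\Omega)$.

{\bf (iii)} We have $4(1-\rho(\lambda))\le\eps v_j\le\eps^2/2$.
\end{lem}

\begin{proof}
For $h\in\Omega$ and a unit vector $f\in\ell^2(\pi_h)$, put
\[
\cE_h(f)=\frac12\sum_{y,s}c_h(y,ys)\big(f(y)-f(ys)\big)^2,\qquad m_f=\sum_y\lambda^{-h(y)}f(y)^2\,\delta_{h\cdot y}.
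\]
The measure $m_f$ is normalized, and for any continuous form $\psi$,
\[
\int\psi\,d\widehat m_f=\frac12\sum_{y,s}c_h(y,ys)\big(f(y)^2-f(ys)^2\big)\psi(h\cdot y,s).
\]
The Cauchy--Schwarz inequality gives $I_\lambda(m_f)\le\cE_h(f)$. We always have $\cE_h(f)\ge1-\rho(\lambda)$, and this bound is the infimum when $h=h_o$. A weak limit along a minimizing sequence proves (i).

Now let $h\in\Omega_j$. Let $Y_*$ be the position of the walk at an independent geometric time on $\{0,1,\dots\}$ with mean $\theta$. Let $\mu$ be the law of $Y_*$, and put $g=\mu/\pi_h$ and $f=\sqrt g$. For every function $\Phi$ on $\Gamma$ of at most linear growth,
\begin{equation}\label{resolvent}
\sum_y\mu(y)\,(P_h\Phi-\Phi)(y)=\theta^{-1}\big(\E_h\Phi(Y_*)-\Phi(o)\big).
\end{equation}
We may take $\Phi=-\log g$, because $\mu(y)$ decays at most exponentially in $|y|$. Using $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, the left side of \eqref{resolvent} becomes
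\[
\frac12\sum_{y,s}c_h(y,ys)\big(g(y)-g(ys)\big)\log\frac{g(y)}{g(ys)}\ \ge\ 4\cE_h(f).
\]
The right side is at most $\theta^{-1}\big(H(\mu)-\E_hh(Y_*)\log\lambda+C\big)$, where $H$ is the Shannon entropy. By \eqref{pure}, $H(\mu)\le\E_h|Y_*|\log\lambda_c+O(\log\theta)$ as $\theta\to\infty$. By \eqref{speedj}, both $\E_h|Y_*|/\theta$ and $\E_hh(Y_*)/\theta$ tend to $v_j$. Hence
\[
4(1-\rho(\lambda))\le\limsup_{\theta\to\infty}4\cE_h(f)\le\eps v_j .
\]
Next, \eqref{resolvent} with $\Phi(y)=h(y)-F(h\cdot y)$ shows that $\int(u-\nabla F)\,d\widehat m_f\to v_j$. So any weak limit point of $m_f$ satisfies (ii). Finally, \eqref{I} with $\psi=u$ gives $v_j^2\le\eps v_j/2$, which completes (iii).
\end{proof}

This proves Theorem \ref{T3}(iv). Letting $\lambda\uparrow\lambda_c$ in (ii), we also see that each $\Omega_j$ carries a normalized conformal measure $\nu_j$.

\subsection{Conformal measures}

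We use the shift on horofunctions introduced by Coornaert and Papadopoulos \cite{CP} for hyperbolic groups. Fix an order on $S$. For $h\ne h_o$ there is a first generator $s(h)$ at which $h$ equals $-1$, and we put $\Theta h=h\cdot s(h)$. In the environment $h$, the \emph{parent} of a vertex $y$ with $h\cdot y\ne h_o$ is $y\,s(h\cdot y)$. Let $D_n(h)\subset\partial B(n)$ be the set of vertices whose $n$th ancestor is $o$. Then
\[
\cL^nF(h)=\lambda_c^{-n}\sum_{y\in D_n(h)}F(h\cdot y)
\]
defines the powers of a positive operator $\cL$ on $C(\Omega)$. By \eqref{pure}, $\|\cL^n\|\le C$.

A conformal measure $\nu$ gives no mass to the orbit of $h_o$, since $\sum_x\lambda_c^{-|x|}=\infty$. By \eqref{conf},
\begin{equation}\label{dual}
\int(\cL F)\,F'\,d\nu=\int F\,(F'\circ\Theta)\,d\nu .
\end{equation}
In particular, $\int\cL F\,d\nu=\int F\,d\nu$ and $\|F\circ\Theta^n\|_{L^2(\nu)}\le C\|F\|_{L^2(\nu)}$.

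\begin{lem}\label{equi}
For each $\beta>0$ there is $R$ such that, for all $F\in C(\Omega)$,
\[
\limsup_{n\to\infty}\ \sup\big\{|\cL^nF(h)-\cL^nF(h')|:\ h=h'\text{ on }B(R)\big\}\le\beta\|F\|_\infty .
\]
\end{lem}

\begin{proof}
{\bf Step 1.} We claim that
\begin{equation}\label{noatom}
\lim_{\alpha\to0}\ \limsup_{n\to\infty}\ \sup_{\xi\in\overline\Gamma}\ \lambda_c^{-n}\,\#\{y\in\partial B(n):\fd(y,\xi)\le4\alpha\}=0 .
\end{equation}
Otherwise, by compactness, there are $n_i\to\infty$ and sets $A_i\subset\partial B(n_i)$ shrinking to a point $\xi$, with $\#A_i\ge c\lambda_c^{n_i}$. For $\zeta\in\Gamma\xi$, let $\ell(\zeta)$ be the least length of an element $g$ with $g\xi=\zeta$, and fix such a shortest $g$. Move each point of $A_i$ by $\ell(\zeta)$ steps along a geodesic towards $o$, and then translate by $g$. The resulting subsets of $B(n_i)$ shrink to $\zeta$, and they have at least $\#A_i/M_{\ell(\zeta)}\ge c\lambda_c^{n_i-\ell(\zeta)}$ elements. For finitely many distinct $\zeta$ they are eventually disjoint. By \eqref{pure}, $\sum_\zeta\lambda_c^{-\ell(\zeta)}<\infty$, and so $\#\{\zeta:\ell(\zeta)\le k\}=o(\lambda_c^k)$.

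On the other hand, the map $y\mapsto y^{-1}\xi$ is at most $C$-to-one on $\Delta_k(\xi)$. Indeed, if a vertex $z$ is close enough to $\zeta$, then all $y\in\Delta_k(\xi)$ with $y^{-1}\xi=\zeta$ satisfy $\fd(y,yz)\ge\eta$. Their inverses have length $k+O(1)$ and lie within distance $R_0$ of a fixed geodesic from $o$ to $z$. Hence $\#\{\zeta:\ell(\zeta)\le k+1\}\ge c\lambda_c^k$, a contradiction.

{\bf Step 2.} Choose $\alpha$ so that the $\limsup$ in \eqref{noatom} is at most $\beta/2$. Choose $R\ge R(\alpha)$ so large that $h=h'$ on $B(R)$ implies $\fd(\xi_h,\xi_{h'})\le\alpha$, and that $\fd(z,y)\le\alpha$ whenever $z\notin B(R)$ is within distance $1$ of a geodesic from $o$ to $y$.

Let $h=h'$ on $B(R)$, and let $y\in\partial B(n)$ satisfy $\fd(y,\xi_h)>4\alpha$. By \eqref{min}, $h=h'$ within distance $1$ of all geodesics from $o$ to $y$. So $y\in D_n(h)$ if and only if $y\in D_n(h')$. For the same reason, $h\cdot y$ and $h'\cdot y$ agree on a ball whose radius tends to infinity with $n$. These $y$ therefore contribute $o(1)$ to $\cL^nF(h)-\cL^nF(h')$, uniformly. The others contribute at most $\beta\|F\|_\infty+o(1)$.
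\end{proof}

By the lemma, $\{\cL^nF\}_{n\ge0}$ is equicontinuous. The Arzel\`a--Ascoli theorem and the mean ergodic theorem show that $\frac1n\sum_{k<n}\cL^kF$ converges uniformly to a continuous function $\Pi F$, which is fixed by $\cL$.

\begin{lem}\label{classify}
Every conformal measure has the form $\sum_j\alpha_j\nu_j$ with $\alpha_j\ge0$, and each $\nu_j$ is ergodic for the action of $\Gamma$.
\end{lem}

\begin{proof}
We first show that conformal measures with $\supp\nu\subset\supp\nu'$ satisfy $\nu\ll\nu'$. Given $\beta$, take $R$ from Lemma \ref{equi}, and partition $\Omega$ according to the restriction to $B(R)$. The finitely many cells $O$ are open, so $\nu(O)\le C_\beta\nu'(O)$. For continuous $F$ with $0\le F\le1$ and large $n$,
\[
\int F\,d\nu=\int\cL^nF\,d\nu\le\sum_O\nu(O)\big(\min_O\cL^nF+2\beta\big)\le C_\beta\int F\,d\nu'+2\beta\nu(\Omega).
\]
The inequality between the two extreme terms extends to indicators of Borel sets, and $\nu\ll\nu'$ follows.

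If $\nu$ is a normalized conformal measure on $\Omega_j$, then the positive and negative parts of $\nu-\nu_j$ are conformal and mutually singular. If $\nu\neq\nu_j$, both are non-zero, so both have support $\Omega_j$, which is a contradiction. Thus $\nu_j$ is unique, and restricting it to an invariant set shows that it is ergodic. Finally, the support of a non-zero conformal measure contains some $\Omega_j$, so the measure gives positive mass to $\Omega_j$. Hence the restriction of a conformal measure to $\Omega\setminus\bigcup_j\Omega_j$ vanishes.
\end{proof}

\subsection{Gradients and flows}

A \emph{flow} is a continuous form $\psi$ such that
\[
\dive\psi(h):=\sum_{s\in S}c_{\lambda_c}(h,s)\,\psi(h,s)=0\qquad\text{for every }h\in\Omega\setminus\{h_o\}.
\]
We need this identity everywhere, not just almost everywhere, because the measures of Lemma \ref{entropy} may be singular with respect to the $\nu_j$.

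Let $\nu=\sum_j\nu_j$, and let $\mathcal H$ be the Hilbert space of forms in $L^2(\widehat\nu)$, with inner product $\langle\cdot,\cdot\rangle$. We write $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ when $\nu$ is replaced by $\nu_j$. Flows are orthogonal to gradients, since $\langle\psi,\nabla F\rangle=-2\int F\dive\psi\,d\nu$. We use two families of flows.

\emph{Cycle flows.} Fix $F\in C(\Omega)$ and a closed path $o=x_0,x_1,\dots,x_k=o$ with steps $s_1,\dots,s_k$. In the network $c_h$ with $\lambda=\lambda_c$, send the current $F(h\cdot x)\lambda_c^{-h(x)}$ around $xx_0,\dots,xx_k$, for every $x\in\Gamma$. Let $\psi(h,s)$ be the net current from $o$ to $s$, divided by the conductance. Then $\psi$ is a flow, and by \eqref{conf},
\begin{equation}\label{cycle}
\langle\psi,\omega\rangle=2\int F(h)\sum_{i=1}^k\omega(h\cdot x_{i-1},s_i)\,\nu(dh),\qquad\omega\in\mathcal H .
\end{equation}

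\emph{Tree flows.} Fix $\Phi\in C(\Omega)$ with $\cL\Phi=\Phi$. Let $\psi(h,s)$ be $\Phi(h\cdot s)$ if $s\in D_1(h)$, be $-\Phi(h)$ if $s=s(h)$, and be $0$ otherwise. For $h\ne h_o$ we have $\dive\psi(h)=\lambda_c(\cL\Phi-\Phi)(h)=0$, and
\begin{equation}\label{tree}
\langle\psi,\omega\rangle_j=-2\lambda_c\int\Phi(h)\,\omega(h,s(h))\,\nu_j(dh),\qquad\omega\in\mathcal H .
\end{equation}

\begin{prop}\label{hodge}
The space $\mathcal H$ is the orthogonal sum of the closure of $\{\nabla F:F\in C(\Omega)\}$ and the closure of the space of flows.
\end{prop}

\begin{proof}
Let $\omega\in\mathcal H$ be orthogonal to both spaces. We must show that $\omega=0$. By density, $\omega\perp\nabla F$ for all $F\in L^2(\nu)$. Identities in $h$ are meant $\nu$-almost everywhere.

{\bf Step 1. A potential.} By \eqref{cycle}, the edge function $(x,xs)\mapsto\omega(h\cdot x,s)$ sums to zero around every cycle of $G$. Its sum along a path from $o$ to $x$ is therefore a well-defined number $\omega(h,x)$. We have $\omega(\cdot,x)\in L^2(\nu)$ and
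\begin{equation}\label{cocycle}
\omega(h,xy)=\omega(h,x)+\omega(h\cdot x,y).
\end{equation}

{\bf Step 2. The potential is sublinear along the ancestors.} Let $g_k=g_k(h)$ be the $k$th ancestor of $o$. Then $(g_k)$ is a geodesic ray, and $g_k\to\xi_h$ by Lemma \ref{gate}. With $A(h)=\omega(h,s(h))$, we have $\omega(h,g_k)=\sum_{i<k}A(\Theta^ih)$. Composition with $\Theta$ is power bounded on $L^2(\nu)$. By the mean ergodic theorem, $\omega(h,g_k)/k$ converges in $L^2(\nu)$ to some $\overline A$. For every $F\in C(\Omega)$, \eqref{dual} and \eqref{tree} give
\[
\int\overline A\,F\,d\nu=\int A\,\Pi F\,d\nu=0 .
\]
So $\overline A=0$. For a fixed $D$, put $W_k(h)=\max\{|\omega(h,x)|:d(x,g_k)\le D\}$. By \eqref{cocycle}, $W_k(h)\le|\omega(h,g_k)|+W_0(\Theta^kh)$. Hence
\begin{equation}\label{sublinear}
\|W_k\|_{L^2(\nu)}=o(k).
\end{equation}

{\bf Step 3. Averaging the potential.} Define bounded weights $b(h,x)=\big(\fd(x^{-1},x^{-1}\xi_h)-7\eta\big)^+$. For $s\in S$ we have $b(h\cdot s,s^{-1}x)=\big(\fd(x^{-1}s,x^{-1}\xi_h)-7\eta\big)^+$, so
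\[
|b(h\cdot s,s^{-1}x)-b(h,x)|\le a^{|x|-1}.
\]
If one of these two weights is positive and $|x|$ is large, then $\fd(x^{-1},x^{-1}g_k)\ge\eta$ for all large $k$. By Lemma \ref{floyd}(i), the ray $(g_k)$ then passes within distance $R_0$ of $x$. So there is a constant $D$ such that both weights vanish unless $d(x,g_{|x|})\le D$. In particular, boundedly many $x$ of each length contribute to
\[
Z_n(h)=\frac1n\sum_{|x|\le n}b(h,x),\qquad F_n(h)=\frac1n\sum_{|x|\le n}b(h,x)\,\omega(h,x).
\]
It follows that $0\le Z_n\le C$ and $|\nabla Z_n|\le C/n$. By \eqref{cocycle},
\[
\nabla F_n(h,s)+Z_n(h\cdot s)\,\omega(h,s)=\frac1n\sum_x\Big(b(h\cdot s,s^{-1}x)\one_{\{|s^{-1}x|\le n\}}-b(h,x)\one_{\{|x|\le n\}}\Big)\omega(h,x).
\]
The right side is at most $\frac Cn\big(\sum_ka^kW_k+W_n+W_{n+1}\big)$ in absolute value, so it tends to $0$ in $L^2$ by \eqref{sublinear}. Multiply by $\omega$ and integrate. Since $\omega\perp\nabla F_n$ and $\widehat\nu$ is invariant under $\iota$,
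\begin{equation}\label{Z}
\int Z_n(h)\,\omega(h,s)^2\,d\widehat\nu\longrightarrow0 .
\end{equation}

Let $Z$ be a weak$^*$ limit point of $(Z_n)$ in $L^\infty(\nu)$. It is invariant, hence constant on each $\Omega_j$ by Lemma \ref{classify}. These constants are positive. Indeed, by \eqref{conf}, the bound $h(y)\le|y|$ and Lemma \ref{floyd}(ii), for $n\ge2$,
\[
\int Z_n\,d\nu_j=\frac1n\int\sum_{|y|\le n}\lambda_c^{-h(y)}\big(\fd(y,\xi_h)-7\eta\big)^+\,\nu_j(dh)\ge c .
\]
So \eqref{Z} forces $\omega=0$.
\end{proof}

Let $u^*$ be the projection of $u$ on the closure of the flows. The $\Omega_j$ are disjoint compact invariant sets, so the closure of the gradients splits as a direct sum over $j$. We may therefore define
\begin{equation}\label{sigma}
\sigma_j^2:=\inf_{F\in C(\Omega)}\|u-\nabla F\|_j^2=\|u^*\|_j^2=\langle u^*,u\rangle_j .
\end{equation}
By \eqref{tree}, the tree flow of $\Phi=\Pi1$ satisfies $\langle\psi,u\rangle_j=2\lambda_c\nu_j(\Omega)>0$. Hence $\sigma_j>0$.

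\begin{lem}\label{hardy}
Let $\lambda_k\uparrow\lambda_c$ and $\eps_k=\log(\lambda_c/\lambda_k)$. Let $m_k$ be normalized at $\lambda_k$, and suppose that $m_k\to\sum_j\alpha_j\nu_j$ weakly. Then $\sum_j\alpha_j=1$ and
\[
\liminf_{k\to\infty}\frac{I_{\lambda_k}(m_k)}{\eps_k^2}\ge\frac18\sum_j\alpha_j\sigma_j^2 .
\]
\end{lem}

\begin{proof}
The limit is normalized, so $\sum_j\alpha_j=1$. Let $\psi$ be a flow so close to $u^*$ that $\langle\psi,u\rangle_j>0$ for all $j$.

We claim that $\dive\psi(h_o)\ge0$. In the critical network rooted at $o$, the current $c_{h_o}(x,xs)\psi(h_x,s)$ has no source except $o$. So its flux out of every ball equals $\dive\psi(h_o)$. Averaging over the radii $0,\dots,n-1$ gives
\[
\dive\psi(h_o)=\int\psi\,\one_{\{u=1\}}\,d\widehat\mu_n,\qquad\text{where}\quad\mu_n=\frac1n\sum_{|x|<n}\lambda_c^{-|x|}\delta_{h_x}.
\]
By \eqref{pure}, the $\mu_n$ have bounded mass and satisfy \eqref{conf} up to an error $O(1/n)$. A limit point is thus $\sum_j\beta_j\nu_j$ with $\beta_j\ge0$, and $\dive\psi(h_o)=\frac12\sum_j\beta_j\langle\psi,u\rangle_j\ge0$.

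Thus $\dive\psi\ge0$ on all of $\Omega$. Since $c_{\lambda_k}$ and $c_{\lambda_c}$ differ only on $\{u=-1\}$,
\[
\int\psi\,d\widehat m_k=\int\dive\psi\,dm_k-(e^{\eps_k}-1)\int\psi\,\one_{\{u=-1\}}\,d\widehat m_k\ \ge\ \frac{\eps_k}2\Big(\sum_j\alpha_j\langle\psi,u\rangle_j+o(1)\Big).
\]
By \eqref{I},
\[
\liminf_{k\to\infty}\frac{I_{\lambda_k}(m_k)}{\eps_k^2}\ge\frac{\big(\sum_j\alpha_j\langle\psi,u\rangle_j\big)^2}{8\sum_j\alpha_j\|\psi\|_j^2}.
\]
Let $\psi\to u^*$ and use \eqref{sigma}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}

(ii) Let $m_\lambda$ be the measure of Lemma \ref{entropy}(ii). Since $I_\lambda(m_\lambda)\le\eps^2/8$, Lemma \ref{classify} shows that $m_\lambda\to\nu_j$ as $\lambda\uparrow\lambda_c$. Applying \eqref{I} to $u-\nabla F$ gives
\[
v_j(\lambda)^2\le\frac{\eps v_j(\lambda)}2\int(u-\nabla F)^2\,d\widehat m_\lambda .
\]
Letting $\lambda\uparrow\lambda_c$ and then minimizing over $F$, we get $\limsup v_j(\lambda)/\eps\le\sigma_j^2/2$. Conversely, by Lemma \ref{hardy},
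\[
\eps v_j(\lambda)\ge4I_\lambda(m_\lambda)\ge\big(\sigma_j^2/2-o(1)\big)\eps^2 .
\]

(iii) The upper bound follows from (ii) and (iv). In particular $1-\rho(\lambda)\to0$, so every limit point, as $\lambda\uparrow\lambda_c$, of the measures of Lemma \ref{entropy}(i) is conformal. Lemmas \ref{classify} and \ref{hardy} now give the lower bound.

(i) It remains to identify \eqref{sigma} with the critical variance, which we do by the classical martingale approximation \cite{KV,DFGW}. With $h$ distributed as in the statement, the chain $(h\cdot Y_n)$ is stationary, reversible and ergodic. For a continuous form $e$, let $\Sigma_n(e)=\sum_{k<n}e(h\cdot Y_k,Y_k^{-1}Y_{k+1})$, so that $h(Y_n)=\Sigma_n(u)$. Put $\bar e(h)=\E_he(h,Y_1)$. Then
\[
\Sigma_n(e)-\sum_{k=0}^{n-1}\bar e(h\cdot Y_k)\qquad\text{and}\qquad-\Sigma_n(e)-\sum_{k=1}^{n}\bar e(h\cdot Y_k)
\]
are sums of forward and backward martingale differences, respectively. Subtracting them shows that $\Sigma_n(e)$ has $L^2$ norm at most $(\sqrt n+1)\|e\|_j$.

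By Proposition \ref{hodge}, we can write $u=\nabla F+\psi+e$, where $\psi$ is a flow and both $\|\psi-u^*\|_j$ and $\|e\|_j$ are as small as we wish. The sum $\Sigma_n(\nabla F)$ is bounded. The sum $\Sigma_n(\psi)$ is a martingale with stationary ergodic increments of variance $\|\psi\|_j^2$. The martingale central limit theorem completes the proof.\qed

\section{Biased random walks on free products}\label{S5}

We first show that the speed is deterministic for the usual generating sets of a free product.

\begin{prop}
Let $\Gamma=\Gamma_1*\Gamma_2$, where the factors are non-trivial, finitely generated and not both of order two. Let $S=S_1\cup S_2$, where $S_i$ generates $\Gamma_i$. Then $r=1$.
\end{prop}

\begin{proof}
Let $V$ be the set of reduced words whose first syllable lies in $\Gamma_1$. If $x=o$, or if the last syllable of $x$ lies in $\Gamma_2$, then $h_x=|\cdot|$ on $V$. Every vertex is within distance $1$ of such an $x$. So every minimal set contains an environment equal to $|\cdot|$ on $V$. As $V$ contains arbitrarily large balls, any two minimal sets are at distance zero, and therefore coincide.
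\end{proof}

Consider for instance the free product $K_{m_1+1}*K_{m_2+1}$ of two complete graphs, for which $\lambda_c=\sqrt{m_1m_2}$. Expanding the explicit speed and spectral radius of \cite[Theorem 3.1]{SSSWX} at $\lambda_c$ confirms Theorem \ref{T3}(ii) and (iii), with the common constant
\[
\sigma_1^2=\frac{8m_1m_2}{(m_1+m_2+2\lambda_c)(m_1+m_2+\lambda_c-1)}.
\]
With other generators, the speed need not be deterministic.

\begin{thm}\label{T4}
Let $\Gamma=\langle a,b\mid a^2=b^3=1\rangle\cong\mathrm{PSL}_2(\mathbb Z)$ and $S=\{a,b^{\pm1},ab^{\pm1},b^{\pm1}a\}$. Then $\lambda_c=2$. For $\lambda\in(0,2)$, the speed takes each of the values
\[
\frac{(2-\lambda)(2\lambda+7)}{2\lambda^2+23\lambda+24}\qquad\text{and}\qquad\frac{(2-\lambda)(\lambda+8)}{\lambda^2+16\lambda+32}
\]
with positive probability. They are different unless $\lambda=1$.
\end{thm}

\begin{proof}
Let $\ell(x)$ be the number of syllables of $x$. The set $S$ consists of all words with one or two syllables, so $|x|=\lceil\ell(x)/2\rceil$ and $\lambda_c=2$.

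Suppose that $\ell(x)\ge3$, so that one step does not alter the first syllable. The numbers of generators which change $\ell$ by $-2,-1,0,1,2$ are $1,2,0,2,2$ if $x$ ends in $a$, and $1,1,1,2,2$ otherwise. The corresponding changes of $|x|$ are $-1,-1,0,0,1$ if $\ell(x)$ is odd, and $-1,0,0,1,1$ if it is even. The parity of $\ell(x)$ is determined by the first and last syllables.

Give weight $\lambda$ to the steps which decrease $|x|$, and weight $1$ to the others. Let $W$ be the total weight, $V$ the weight of the steps which change the parity of $\ell$, and $D$ the weighted sum of the changes of $|x|$. We obtain
\[
\begin{array}{cc|ccc}
\text{first syllable}&\text{last syllable}&W&V&D\\\hline
a&a&3\lambda+4&2\lambda+2&2-3\lambda\\
a&b^{\pm1}&\lambda+6&3&4-\lambda\\\hline
b^{\pm1}&a&\lambda+6&4&4-\lambda\\
b^{\pm1}&b^{\pm1}&2\lambda+5&\lambda+2&2-2\lambda
\end{array}
\]
While $\ell\ge3$, the row occupied by the walk is a two-state Markov chain within one half of the table. If the two rows are $(W,V,D)$ and $(W',V',D')$, its stationary law is proportional to $(V'W,VW')$, and the mean increment of $|X_n|$ is
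\[
\frac{V'D+VD'}{V'W+VW'}.
\]
The two halves give the two stated values. Both are positive for $\lambda<2$, so the walk has positive probability of remaining for ever in either half, and then has the corresponding speed. The difference of the two values is $32(2-\lambda)(1-\lambda)$ divided by the product of the denominators.
\end{proof}

\appendix
\section{Proof of Lemma \ref{product}}\label{app}

The \emph{rapid decay property} means that, for some polynomial $Q_0$, we have $\|f*g\|_2\le Q_0(n)\|f\|_2\|g\|_2$ whenever $g$ is supported in $B(n)$. In this case, by the Cauchy--Schwarz inequality,
\[
M_n\#K=\|\one_K*\one_{\partial B(n)}\|_1\le\#(KB(n))^{1/2}\,Q_0(n)\,(M_n\#K)^{1/2},
\]
which is the assertion.

Now let $\Gamma$ be \emph{acylindrically hyperbolic}. By \cite{O}, it acts by isometries on a geodesic $\delta$-hyperbolic space, with three independent loxodromic elements $g_1,g_2,g_3$, and the action is acylindrical. This means that for each $\alpha$ there are $D$ and $N$ such that, for any two points at distance at least $D$, at most $N$ elements move both by at most $\alpha$.

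Fix a base point $p$, write $(\cdot\,|\,\cdot)$ for the Gromov product at $p$, and put $f_i=g_i^k$. For $i\ne j$, both $(f_ip\,|\,f_jp)$ and $(f_i^{-1}p\,|\,f_j^{-1}p)$ are bounded by a constant $C_0$ independent of $k$. Put $C_1=C_0+\delta$. Any point has product greater than $C_1$ with at most one $f_ip$, and with at most one $f_i^{-1}p$. So for $x\in K$ and $y\in\partial B(n)$ we can choose $f\in\{f_1,f_2,f_3\}$ with
\[
(x^{-1}p\,|\,fp)\le C_1,\qquad(f^{-1}p\,|\,yp)\le C_1 .
\]
Put $z=xfy$. The broken geodesic through $p,xp,xfp,zp$ has Gromov products at most $C_1$ at its two corners. For large $k$ its middle side is longer than $2C_1+\delta$. Then both corners lie within distance $C_2$ of any geodesic from $p$ to $zp$, with $C_2$ independent of $k$. Fix $k$ so large that the middle side is also longer than the constant $D$ associated with $\alpha=4C_2+1$.

Given $z$, there are three choices for $f$, and $O(n^2)$ choices for the integer parts of the distances from the two corners to $zp$. If $x$ and $x'$ give the same data, then $x^{-1}x'$ moves both $p$ and $fp$ by at most $\alpha$. So the map $(x,y)\mapsto z$ is $O(n^2)$-to-one. It takes values in $KB(n+n_0)$, where $n_0=\max_i|f_i|$.\qed

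\begin{thebibliography}{99}\small
\bibitem{BHOZ} G. Ben Arous, Y. Hu, S. Olla, O. Zeitouni. Einstein relation for biased random walk on Galton--Watson trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{BS} A. Berretti, A. D. Sokal. New Monte Carlo method for the self-avoiding walk. \emph{J. Statist. Phys.} 40 (1985).
\bibitem{CP} M. Coornaert, A. Papadopoulos. Horofunctions and symbolic dynamics on Gromov hyperbolic groups. \emph{Glasgow Math. J.} 43 (2001).
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Statist. Phys.} 55 (1989).
\bibitem{Fu} K. Fujiwara. The rates of growth in an acylindrically hyperbolic group. arXiv:2103.01430.
\bibitem{GMP} N. Gantert, P. Mathieu, A. Piatnitski. Einstein relation for reversible diffusions in a random environment. \emph{Comm. Pure Appl. Math.} 65 (2012).
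\bibitem{Ge} V. Gerasimov. Floyd maps for relatively hyperbolic groups. \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{GS} A. Goldsborough, A. Sisto. Markov chains on hyperbolic-like groups and quasi-isometries. arXiv:2111.09837.
\bibitem{Go} S. Gou\"ezel. Analyticity of the entropy and the escape rate of random walks in hyperbolic groups. \emph{Discrete Anal.} (2017).
\bibitem{Gu} Y. Guivarc'h. Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire. \emph{Ast\'erisque} 74 (1980).
\bibitem{HMM} P. Ha\"issinsky, P. Mathieu, S. M\"uller. Renewal theory for random walks on surface groups. \emph{Ergodic Theory Dynam. Systems} 38 (2018).
\bibitem{Ka} A. Karlsson. Free subgroups of groups with nontrivial Floyd boundary. \emph{Comm. Algebra} 31 (2003).
\bibitem{Kb} A. Karlsson. Boundaries and random walks on finitely generated infinite groups. \emph{Ark. Mat.} 41 (2003).
\bibitem{KV} C. Kipnis, S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).
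\bibitem{Le} F. Ledrappier. Sharp estimates for the entropy. In \emph{Harmonic Analysis and Discrete Potential Theory}, Plenum, 1992.
\bibitem{L95} R. Lyons. Random walks and the growth of groups. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995).
\bibitem{L00} R. Lyons. Phase transitions on nonamenable graphs. \emph{J. Math. Phys.} 41 (2000).
\bibitem{LPPa} R. Lyons, R. Pemantle, Y. Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields} 106 (1996).
\bibitem{LPPb} R. Lyons, R. Pemantle, Y. Peres. Random walks on the lamplighter group. \emph{Ann. Probab.} 24 (1996).
\bibitem{LP} R. Lyons, Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MS} P. Mathieu, A. Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169 (2020).
\bibitem{NW} T. Nagnibeda, W. Woess. Random walks on trees with finitely many cone types. \emph{J. Theoret. Probab.} 15 (2002).
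\bibitem{O} D. Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Sc} E. Schesler. The relative exponential growth rate of subgroups of acylindrically hyperbolic groups. arXiv:1611.06393.
\bibitem{SSSWX} Z. Shi, V. Sidoravicius, H. Song, L. Wang, K. Xiang. On spectral radius of biased random walks on infinite graphs. arXiv:1805.01611.
\bibitem{SSSWXb} Z. Shi, V. Sidoravicius, H. Song, L. Wang, K. Xiang. Uniform spanning forests associated with biased random walks on Euclidean lattices. arXiv:1805.01615.
\bibitem{SZ} A.-S. Sznitman, M. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27 (1999).
\bibitem{Y} W. Yang. Patterson--Sullivan measures and growth of relatively hyperbolic groups. arXiv:1308.6326.
\end{thebibliography}
\end{document}
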